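\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}

\title[A short proof of the skew Carleson criterion]{A short proof of the skew Carleson criterion for Toeplitz operators on strongly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abate, Mongodi and Raissy showed that a Toeplitz operator with a positive measure as symbol is bounded between two weighted Bergman spaces of a strongly pseudoconvex domain exactly when the measure is skew Carleson, provided the weight of the kernel is large enough. We give a short proof of this theorem, with equivalence of norms, in which each implication is a single argument valid for all exponents. No duality of Bergman spaces, Carleson embedding theorem or Khinchine inequality is needed. Beyond textbook facts we quote only the leading term of Engli\v s's expansion of the weighted Bergman kernel; the required Kobayashi geometry follows from it by the Schwarz lemma.
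\end{abstract}

\maketitle

\section{Introduction}

A Carleson measure for a space of holomorphic functions is a measure $\mu$ such that the space embeds continuously in $L^q(\mu)$. The notion originates in Carleson's work \cite{C} on the corona problem. Here the functions live on a smoothly bounded strongly pseudoconvex domain $D\Subset\C^n$. Write $\delta$ for the distance to $\partial D$, $\nu$ for the Lebesgue measure, and $\nu_\alpha=\delta^\alpha\nu$. For $p>0$ and $\alpha>-1$, the holomorphic functions in $L^p(\nu_\alpha)$ form the \emph{weighted Bergman space} $A^p_\alpha(D)$.

The Carleson measures of these spaces were investigated, among others, by Abate and Saracco \cite{AS}, Abate, Raissy and Saracco \cite{ARS}, Hu, Lv and Zhu \cite{HLZ} and Abate and Raissy \cite{AR}. They can be recognized from the mass they give to Kobayashi balls. Fix $r\in(0,1)$, let $B_D(z,r)$ be the Kobayashi ball about $z$ of radius $\tanh^{-1}r$, and for $\theta,\lambda,\gamma\in\R$ put
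\[
\hat\mu_{r,\theta}(z)=\frac{\mu\bigl(B_D(z,r)\bigr)}{\nu\bigl(B_D(z,r)\bigr)^\theta}\;,\qquad
\|\mu\|_{\lambda,\gamma}=
\begin{cases}
\|\hat\mu_{r,\lambda}\,\delta^{-\lambda\gamma}\|_{L^\infty(\nu)}&\text{if }\lambda\ge1,\\[2pt]
\|\hat\mu_{r,1}\,\delta^{-\lambda\gamma}\|_{L^{1/(1-\lambda)}(\nu)}&\text{if }\lambda<1.
\end{cases}
\]
A finite positive Borel measure with $\|\mu\|_{\lambda,\gamma}<+\infty$ is called \emph{$(\lambda,\gamma)$-skew Carleson}. The name is explained by the following result, which we shall not use.

\begin{theorem}[Abate--Raissy--Saracco \cite{ARS}, Hu--Lv--Zhu \cite{HLZ}]\label{th:emb}
Let $0<p,q<+\infty$ and $\alpha>-1$. A finite positive Borel measure $\mu$ on $D$ is $(q/p,\alpha)$-skew Carleson precisely when $A^p_\alpha(D)$ embeds continuously in $L^q(\mu)$.
\end{theorem}

The same measures govern Toeplitz operators. If $K_\beta$ is the reproducing kernel of $A^2_\beta(D)$, the \emph{Toeplitz operator} with symbol $\mu$ and exponent $\beta>-1$ is
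\[
T^\beta_\mu f(z)=\int_D K_\beta(z,w)f(w)\,d\mu(w)\;.
\]
For $\beta=0$, its mapping properties were studied by \v Cu\v ckovi\'c and McNeal \cite{CM} when $\mu=\nu_\alpha$, and in \cite{ARS} for general $\mu$. Pau and Zhao \cite{PZ} found a criterion for general weights and exponents in the unit ball, which was then extended as follows.

\begin{theorem}[Abate--Mongodi--Raissy \cite{AMR}]\label{th:main}
Let $D\Subset\C^n$ be a smoothly bounded strongly pseudoconvex domain. Take $0<p_1,p_2<+\infty$, $\alpha_1,\alpha_2>-1$ and $\beta\in\R$ with
\begin{equation}\label{eq:hyp}
n+1+\beta>n\max\Bigl\{1,\frac1{p_j}\Bigr\}+\frac{1+\alpha_j}{p_j}\qquad(j=1,2)\;,
\end{equation}
and define $\lambda$ and $\gamma$ by
\begin{equation}\label{eq:lg}
\lambda=1+\frac1{p_1}-\frac1{p_2}\;,\qquad \lambda\gamma=\beta+\frac{\alpha_1}{p_1}-\frac{\alpha_2}{p_2}\;.
\end{equation}
Then a finite positive Borel measure $\mu$ on $D$ is $(\lambda,\gamma)$-skew Carleson if and only if $T^\beta_\mu$ is bounded from $A^{p_1}_{\alpha_1}(D)$ to $A^{p_2}_{\alpha_2}(D)$.
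\end{theorem}

Observe that \eqref{eq:hyp} forces $\beta>-1$, and that $\gamma$ enters $\|\mu\|_{\lambda,\gamma}$ only through $\lambda\gamma$. When $\lambda=0$ the symbol $\lambda\gamma$ still denotes the number in \eqref{eq:lg}; see Remark~\ref{rem:zero}.

The proof in \cite{AMR}, modelled on \cite{PZ}, has five cases, two of which split further. It relies on the duality of weighted Bergman spaces, on Theorem~\ref{th:emb}, on the characterization of skew Carleson measures by products of functions \cite{AR}, and on Khinchine's inequality. It also needs the estimates for Kobayashi balls from \cite{AS,Li}, and a lower bound for the kernel on balls of arbitrary radius.

Our aim is to prove Theorem~\ref{th:main} without quoting any of these results. We keep one ingredient of \cite{AMR}, a theorem of Engli\v s \cite{E}, and take from it only an upper bound for $K_\beta$ and a lower bound on the diagonal. Two observations then shorten the argument. The first is that $|K_\beta(\cdot,a)|$ attains its supremum at $a$, up to a constant factor. By the Schwarz lemma it stays large on a small Kobayashi ball about $a$, and the upper bound then controls the size of this ball. The second is that only the diagonal entries $T^\beta_\mu K_\beta(\cdot,a_k)(a_k)$ along a lattice $\{a_k\}$ matter for the necessity of the Carleson condition. They can be isolated, for all exponents, by changing one sign in a sum of kernels.

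Several ideas come from earlier work. Testing on kernels with random signs is Luecking's method \cite{Lu}, used with Khinchine's inequality in \cite{PZ,AMR,DLW}. That the diagonal of a bounded matrix is bounded is classical in Banach sequence spaces (Tong \cite{To}; see also \cite[Proposition~1.c.8]{LT}), and Dileep, Fang and Tien \cite{DFT} remove off-diagonal terms by orthogonality of signs for Toeplitz operators on Fock spaces. Our change of sign is a version of this principle that needs no convexity. Kernel lower bounds on small balls are a familiar device; see, e.g., \cite{DLW}. For sufficiency we estimate a positive majorant of $T^\beta_\mu$, the analogue of the Berezin-type operator studied in the ball by Pr\u ajitur\u a, Zhao and Zhou \cite{PZZ}; a related operator appears in \cite{PZ}. This half of our proof, including the exponent chosen in Lemma~\ref{lm:seq}(b), is essentially the argument given by Li and Li \cite{LL} for $p_1\le p_2$ on a tube domain. Lemma~\ref{lm:seq} itself belongs to the theory of atomic decompositions \cite{CR}, \cite[Theorem~2.30]{Zhu}.

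Section~2 derives the estimates on the kernel and on Kobayashi balls. Theorem~\ref{th:main} is proved in Section~3, and in Section~4 we deduce the companion result of \cite{AMR} on compact operators.

\section{Preliminary results}

We fix $D$ as above and $\beta>-1$, and adopt these conventions:
\begin{itemize}
\item $X\preceq Y$ means $X\le CY$, where $C$ may depend on $D$ and on fixed exponents and radii, but not on points, functions, sequences or $\mu$; and $X\approx Y$ means $X\preceq Y\preceq X$;
\item $\|\cdot\|_{p,\alpha}$ and $\|\cdot\|_p$ are the (quasi-)norms of $L^p(\nu_\alpha)$ and $\ell^p$;
\item $K=K_\beta$, $N=n+1+\beta$ and $\tau=\delta^{-n-1}\nu$;
\item $k_D$ is the Kobayashi distance and $U(a,R)=\{z\in D\mid k_D(z,a)<R\}$;
\item $\rho\in C^\infty(\C^n)$ is a defining function, with $D=\{\rho>0\}$, which is constant outside a compact set and such that $-\rho$ is strongly plurisubharmonic near $\partial D$. Thus $\rho\approx\delta$ on~$D$.
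\end{itemize}
Of $k_D$ we use only that it is an inner distance, not increased by holomorphic maps; see \cite{Ko}.

Write $\partial\rho_w(v)=\sum_j\frac{\partial\rho}{\partial z_j}(w)v_j$. The role played in the ball by $|1-\langle z,w\rangle|$ is taken by
\[
\Phi(z,w)=\delta(z)+\delta(w)+|\partial\rho_w(z-w)|+|z-w|^2\;,
\]
a bounded function on $D\times D$. Since $|\partial\rho_a(v)-\partial\rho_w(v)|\preceq|a-w|\,|v|\le|a-w|^2+|v|^2$, we have
\begin{equation}\label{eq:quasi}
\Phi(z,w)\approx\Phi(w,z)\qquad\text{and}\qquad\Phi(z,w)\preceq\Phi(z,a)+\Phi(a,w)\;.
\end{equation}
We begin with an estimate of Forelli--Rudin type \cite{FR}.

\begin{lemma}\label{lm:FR}
Let $\alpha>-1$ and $b>n+1+\alpha$. For $w\in D$ and $h>0$ we have
\[
\nu_\alpha\{z\in D\mid\Phi(z,w)<h\}\preceq h^{n+1+\alpha}\quad\text{and}\quad
\int_D\frac{d\nu_\alpha(z)}{\Phi(z,w)^{b}}\preceq\delta(w)^{n+1+\alpha-b}\;.
\]
\end{lemma}

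\begin{proof}
As $\nu_\alpha(D)<+\infty$, in the first estimate we may assume that $h$ is small and the set is not empty. Then $\delta(w)<h$, so $|\partial\rho_w|\approx1$. Choose unitary coordinates $z-w=(x+iy,z')$ in which $\partial\rho_w(z-w)=|\partial\rho_w|(x+iy)$. On the ball $|z-w|^2<h$ we have $\partial\rho/\partial x\approx1$, so $\rho$ can replace $x$ as a variable of integration. On our set $0<\rho\preceq h$, $|y|\preceq h$ and $|z'|^2<h$; hence its measure is $\preceq h^{1+\alpha}\cdot h\cdot h^{n-1}$.

Splitting $D$ into the sets where $2^j\delta(w)\le\Phi(\cdot,w)<2^{j+1}\delta(w)$, we now bound the integral by a multiple of the geometric series $\sum_{j\ge0}(2^j\delta(w))^{n+1+\alpha-b}$.
\end{proof}

Let $\Gamma=\{(z,z)\mid z\in\partial D\}$, and let $\Psi\in C^\infty(\overline D\times\overline D)$ be an almost-sesquianalytic extension of $\rho$. This means that $\Psi(z,z)=\rho(z)$, that $\Psi(w,z)=\overline{\Psi(z,w)}$, and that $\bar\partial_z\Psi$ vanishes to infinite order on $z=w$. The result we quote is the leading term of Engli\v s's weighted version of Fefferman's expansion.

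\begin{theorem}[Engli\v s \cite{E}]\label{th:E}
Let $\omega=\rho^\beta e^g$ with $g\in C^\infty(\overline D)$ real-valued, and let $K^\omega$ be the reproducing kernel of the space of holomorphic functions in $L^2(\omega\nu)$. Then $K^\omega$ extends continuously to $(\overline D\times\overline D)\setminus\Gamma$, and $\Psi^NK^\omega$ extends continuously to a neighbourhood of $\Gamma$ in $\overline D\times\overline D$, with positive values on~$\Gamma$.
\end{theorem}

The weight $\delta^\beta$ need not be smooth inside $D$, but this changes the kernel only by a bounded term, as the next proof shows.

\begin{lemma}\label{lm:K}
There is $\varepsilon_0>0$ such that, for $z,a\in D$,
\begin{align}
|K(z,a)|&\preceq\Phi(z,a)^{-N}\;,\label{eq:up}\\
|K(z,a)|&\succeq\delta(a)^{-N}\qquad\text{if }k_D(z,a)<\varepsilon_0\;.\label{eq:low}
\end{align}
\end{lemma}

\begin{proof}
Since $\delta/\rho$ is smooth and positive near $\partial D$, up to the boundary, some $\omega$ as in Theorem~\ref{th:E} equals $\delta^\beta$ outside a compact set $L\subset D$. Near $\Gamma$, Taylor's formula and the strong plurisubharmonicity of $-\rho$ give
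\[
2\operatorname{Re}\Psi(z,a)\ge\rho(z)+\rho(a)+c|z-a|^2\;,\quad
\Psi(z,a)=\rho(a)+\partial\rho_a(z-a)+O(|z-a|^2)
\]
with $c>0$, whence $|\Psi|\succeq\Phi$ there. Thus $|K^\omega|\preceq\Phi^{-N}$ on $D\times D$, and $K^\omega(a,a)\succeq\delta(a)^{-N}$ near $\partial D$. The two reproducing properties yield
\[
K(z,a)-K^\omega(z,a)=\int_LK^\omega(z,\zeta)K(\zeta,a)\bigl(\omega(\zeta)-\delta(\zeta)^\beta\bigr)\,d\nu(\zeta)\;.
\]
Here $K^\omega$ is bounded on $D\times L$ and $K$ on $L\times L$. So $K$ is bounded on $D\times L$, hence on $L\times D$, and the same identity now shows that $K-K^\omega$ is bounded on $D\times D$. This proves \eqref{eq:up}. It also gives $K(a,a)\succeq\delta(a)^{-N}$ near $\partial D$, and therefore everywhere, because $K(a,a)\ge1/\nu_\beta(D)$.

Consequently there are $c_1,c_2>0$, independent of $a$, such that $u=c_1\delta(a)^NK(\cdot,a)$ maps $D$ into the unit disk and $u(a)\ge c_2$. By the Schwarz lemma, that is, because $u$ does not increase Kobayashi distances, $|u(z)-u(a)|\le2k_D(z,a)$. Hence \eqref{eq:low} holds with $\varepsilon_0=c_2/4$.
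\end{proof}

Comparing \eqref{eq:up} with \eqref{eq:low} we recover the known properties of Kobayashi balls (cf.\ \cite{Li,AS}).

\begin{lemma}\label{lm:geo}
Fix $R>0$ and $p>0$. Then, for $a\in D$:
\begin{itemize}
\item[(a)] $\delta(w)\approx\delta(a)$ and $\Phi(z,w)\approx\Phi(z,a)$ whenever $w\in U(a,R)$ and $z\in D$;
\item[(b)] $\nu\bigl(U(a,R)\bigr)\approx\delta(a)^{n+1}$, and so $\tau\bigl(U(a,R)\bigr)\approx1$;
\item[(c)] $|f(a)|^p\preceq\int_{U(a,R)}|f|^p\,d\tau$ for every $f$ holomorphic on $D$.
\end{itemize}
\end{lemma}

\begin{proof}
If $k_D(w,a)<\varepsilon_0$, Lemma~\ref{lm:K} gives $\Phi(w,a)\preceq\delta(a)$. Therefore $\delta(w)\preceq\delta(a)$ and, by \eqref{eq:quasi}, $\Phi(z,w)\preceq\Phi(z,a)$. Exchanging $a$ and $w$ gives the reverse inequalities. As $k_D$ is inner, any point of $U(a,R)$ is reached from $a$ in $\lceil R/\varepsilon_0\rceil$ steps of length less than $\varepsilon_0$, and (a) follows. Taking $z=w$ in (a) we get $\Phi(\cdot,a)\preceq\delta(a)$ on $U(a,R)$, so Lemma~\ref{lm:FR} with $\alpha=0$ gives the upper bound in (b).

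Consider the balanced set $P=\{v\in\C^n\mid|\partial\rho_a(v)|+|v|^2<c\,\delta(a)\}$. By Taylor's formula, $a+P\subset D$ for a small $c>0$ independent of $a$. Moreover $\nu(P)\succeq\delta(a)^{n+1}$, since $P$ contains the product of a disk of radius $\approx\delta(a)$ and a ball of radius $\approx\delta(a)^{1/2}$ in a complex hyperplane on which $\partial\rho_a$ vanishes. The analytic disks $\zeta\mapsto a+\zeta v$, with $v\in P$, show that $Q=a+\tanh(R/2)P$ lies in $U(a,R)$; this completes (b). Finally, $|f|^p$ is subharmonic on each of these disks, so $|f(a)|^p\le\nu(Q)^{-1}\int_Q|f|^p\,d\nu$, which gives (c).
\end{proof}

By an \emph{$\varepsilon$-lattice} we mean a maximal subset of $D$ whose points have mutual Kobayashi distance at least $\varepsilon$. The balls of radius $\varepsilon/2$ about its points are disjoint, so it is a sequence $\{a_k\}$. We write
\[
B_k=U(a_k,\varepsilon)\;,\qquad\delta_k=\delta(a_k)\;.
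\]
By maximality the $B_k$ cover $D$. For each fixed $R$ the balls $U(a_k,R)$ have \emph{bounded overlap}. Indeed, if $z\in U(a_k,R)$ then $U(a_k,\varepsilon/2)\subset U(z,R+\varepsilon)$, and comparing $\tau$-measures by Lemma~\ref{lm:geo}(b) bounds the number of such $k$.

\section{Bounded Toeplitz operators and skew Carleson measures}

One lemma takes us from functions to sequences and back. Each implication of Theorem~\ref{th:main} will use both of its parts.

\begin{lemma}\label{lm:seq}
Let $\{a_k\}$ be an $\varepsilon$-lattice, $0<p<+\infty$, $\alpha>-1$ and $s=(n+1+\alpha)/p$.
\begin{itemize}
\item[(a)] For $f\in A^p_\alpha(D)$ we have $\bigl\|\{\delta_k^s\sup_{B_k}|f|\}\bigr\|_p\preceq\|f\|_{p,\alpha}$.
\item[(b)] If $N>n\max\{1,1/p\}+(1+\alpha)/p$, then for every non-negative sequence $\mathbf x=\{x_k\}$
\[
\Bigl\|\sum_kx_k\,\delta_k^{N-s}\,\Phi(\cdot,a_k)^{-N}\Bigr\|_{p,\alpha}\preceq\|\mathbf x\|_p\;.
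\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lm:geo}, $\delta_k^{sp}\sup_{B_k}|f|^p\preceq\int_{U(a_k,2\varepsilon)}|f|^p\,d\nu_\alpha$. Sum over $k$, using bounded overlap.

(b) Put $g_k=\delta_k^{N-s}\Phi(\cdot,a_k)^{-N}$. Since $N>s$, Lemma~\ref{lm:FR} gives $\|g_k\|_{p,\alpha}\preceq1$. This suffices when $p\le1$, because then $(\sum x_kg_k)^p\le\sum x_k^pg_k^p$.

For $p>1$ we use Schur's test. Set $\eta=(1+\alpha)/p$, so that $0<\eta<1+\beta$, and $G_k=\delta_k^{n/p}g_k=\delta_k^{N-\eta}\Phi(\cdot,a_k)^{-N}$. Lemmas~\ref{lm:geo} and~\ref{lm:FR} give
\[
\sum_kG_k(z)\preceq\int_D\frac{d\nu_{\beta-\eta}(w)}{\Phi(w,z)^{N}}\preceq\delta(z)^{-\eta}
\qquad\text{and}\qquad\int_DG_k\,d\nu_{\eta-1}\preceq\delta_k^n\;.
\]
By H\"older's inequality and the first estimate,
\[
\Bigl(\sum_kx_kg_k\Bigr)^p\le\Bigl(\sum_kG_k\Bigr)^{p-1}\sum_kx_k^p\delta_k^{-n}G_k\preceq\delta^{-\eta(p-1)}\sum_kx_k^p\delta_k^{-n}G_k\;.
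\]
Integrate against $\nu_\alpha$ and apply the second estimate, noting that $\alpha-\eta(p-1)=\eta-1$.
\end{proof}

Here is Theorem~\ref{th:main} in quantitative form.

\begin{theorem}\label{th:quant}
Under the assumptions of Theorem~\ref{th:main}, and for any fixed $r\in(0,1)$, these two conditions on $\mu$ are equivalent:
\begin{itemize}
\item[(i)] $T^\beta_\mu\colon A^{p_1}_{\alpha_1}(D)\to A^{p_2}_{\alpha_2}(D)$ is bounded;
\item[(ii)] $\|\mu\|_{\lambda,\gamma}<+\infty$.
\end{itemize}
When they hold, $\|T^\beta_\mu\|\approx\|\mu\|_{\lambda,\gamma}$. In particular, \textup{(ii)} does not depend on $r$.
\end{theorem}

\begin{proof}
Write $T=T^\beta_\mu$, and define $s_1$, $s_2$, $\sigma$ and $t\in(0,+\infty]$ by
\[
s_j=\frac{n+1+\alpha_j}{p_j}\;,\qquad\sigma=N+s_1-s_2=(n+1)\lambda+\lambda\gamma\;,\qquad\frac1t=\max\{0,1-\lambda\}\;.
\]
Let $R=\tanh^{-1}r$, take an $\varepsilon$-lattice with $\varepsilon=\min\{\varepsilon_0,R/2\}$, and put
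\[
d_k=\delta_k^{-\sigma}\mu(B_k)\;,\qquad M(z)=\delta(z)^{-\sigma}\mu\bigl(U(z,R)\bigr)\;.
\]

We first restate (ii) in terms of $\mathbf d=\{d_k\}$. By Lemma~\ref{lm:geo}(b), $\|\mu\|_{\lambda,\gamma}\approx\|M\|_{L^t(\tau)}$. If $z\in B_k$ then $B_k\subset U(z,R)$, and if $B_k$ meets $U(z,R)$ then $z\in U(a_k,2R)$. Hence
\begin{equation}\label{eq:M}
\sup_kd_k\chi_{B_k}\preceq M\preceq\sum_kd_k\chi_{U(a_k,2R)}\;.
\end{equation}
These balls have bounded overlap and $\tau$-measure $\approx1$, so $\|\mu\|_{\lambda,\gamma}\approx\|\mathbf d\|_t$. Recall also that $\|\mathbf d\|_t$ is the best constant $C\in[0,+\infty]$ in
\begin{equation}\label{eq:mult}
\|\{d_kx_k\}\|_{p_2}\le C\|\mathbf x\|_{p_1}\;,
\end{equation}
even if only finitely supported $\mathbf x\ge0$ are allowed. For $t<+\infty$ this is H\"older's inequality, tested on the truncations of $\{d_k^{t/p_1}\}$; for $t=+\infty$ use $\|\mathbf x\|_{p_2}\le\|\mathbf x\|_{p_1}$ and test on unit vectors.

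\smallskip
\noindent\textbf{(i)$\Rightarrow$(ii)} Consider the bounded holomorphic functions $f_k=\delta_k^{N-s_1}K(\cdot,a_k)$. By \eqref{eq:low},
\begin{equation}\label{eq:diag}
\delta_k^{s_2}\,Tf_k(a_k)=\delta_k^{2N-\sigma}\int_D|K(w,a_k)|^2\,d\mu(w)\succeq d_k\;.
\end{equation}
Given $x_1,\dots,x_m\ge0$ and signs $e\in\{-1,1\}^m$, set $F_e=\sum_{j=1}^me_jx_jf_j$. Lemma~\ref{lm:seq}(a), followed by \eqref{eq:up} and Lemma~\ref{lm:seq}(b), yields
\begin{equation}\label{eq:test}
\sum_{k=1}^m\bigl(\delta_k^{s_2}|TF_e(a_k)|\bigr)^{p_2}\preceq\|TF_e\|_{p_2,\alpha_2}^{p_2}\preceq\|T\|^{p_2}\|\mathbf x\|_{p_1}^{p_2}\;.
\end{equation}
Reversing the sign $e_k$ changes $TF_e(a_k)$ by $\pm2x_kTf_k(a_k)$. So, for each $k$, at least half of the choices of $e$ satisfy $|TF_e(a_k)|\ge x_kTf_k(a_k)$. Averaging \eqref{eq:test} over $e$ and using \eqref{eq:diag}, we find
\[
\sum_{k=1}^m(d_kx_k)^{p_2}\preceq\|T\|^{p_2}\|\mathbf x\|_{p_1}^{p_2}\;.
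\]
By \eqref{eq:mult} this says that $\|\mathbf d\|_t\preceq\|T\|$.

\smallskip
\noindent\textbf{(ii)$\Rightarrow$(i)} Given $f\in A^{p_1}_{\alpha_1}(D)$, put $x_k=\delta_k^{s_1}\sup_{B_k}|f|$. Then $\int_{B_k}|f|\,d\mu\le d_kx_k\delta_k^{N-s_2}$, and so by Lemma~\ref{lm:geo}(a)
\[
Sf(z):=\int_D\frac{|f(w)|}{\Phi(z,w)^N}\,d\mu(w)\preceq\sum_kd_kx_k\,\delta_k^{N-s_2}\,\Phi(z,a_k)^{-N}\;.
\]
Applying in turn Lemma~\ref{lm:seq}(b), \eqref{eq:mult} and Lemma~\ref{lm:seq}(a), we obtain
\[
\|Sf\|_{p_2,\alpha_2}\preceq\|\{d_kx_k\}\|_{p_2}\le\|\mathbf d\|_t\|\mathbf x\|_{p_1}\preceq\|\mathbf d\|_t\|f\|_{p_1,\alpha_1}\;.
\]
In particular $Sf$ is finite somewhere, and thus $f\in L^1(\mu)$ because $\Phi$ is bounded. Since $|K(z,w)|\preceq\delta(z)^{-N}$, the integral $Tf(z)$ converges absolutely for every $z$ and is holomorphic in~$z$. Finally $|Tf|\preceq Sf$ by \eqref{eq:up}, whence $\|T\|\preceq\|\mathbf d\|_t$.
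\end{proof}

\begin{rem}
The finiteness of $\mu$ served only to ensure that the integrals $Tf_k$ converge. If their convergence is regarded as part of (i), the proof applies to any positive Borel measure, and its last step with $f=1$ shows that either condition forces $\mu(D)<+\infty$.
\end{rem}

\begin{rem}\label{rem:zero}
In \cite{AMR} the number $\gamma$ is left undefined when $\lambda=0$, but the proof given there works with the exponent $\sigma$, in agreement with our convention. One cannot read $\lambda\gamma$ as $0$ in this case. Indeed, $\sigma>0$ because $N>s_2$, so $\mu=\nu_{\sigma-1}$ is finite and $\hat\mu_{r,1}\approx\delta^{\sigma-1}$ is integrable. But $\hat\mu_{r,1}\delta^{-\sigma}\approx\delta^{-1}$ is not, and so $T^\beta_\mu$ is unbounded.
\end{rem}

\section{Compactness and vanishing skew Carleson measures}

For $\lambda\ge1$, one calls $\mu$ a \emph{vanishing} $(\lambda,\gamma)$-skew Carleson measure if $\hat\mu_{r,\lambda}\delta^{-\lambda\gamma}$ tends to $0$ at $\partial D$. For $\lambda<1$ every $(\lambda,\gamma)$-skew Carleson measure is called vanishing. The compactness criterion of \cite{AMR} follows from the previous section by the usual truncation argument.

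\begin{theorem}
Under the assumptions of Theorem~\ref{th:main}, these two conditions on $\mu$ are equivalent:
\begin{itemize}
\item[(i)] $T^\beta_\mu\colon A^{p_1}_{\alpha_1}(D)\to A^{p_2}_{\alpha_2}(D)$ is compact;
\item[(ii)] $\mu$ is vanishing $(\lambda,\gamma)$-skew Carleson.
\end{itemize}
\end{theorem}

\begin{proof}
We keep the notation of the previous proof. We have $\delta_k\to0$, because $\sum\delta_k^{n+1}\preceq\nu(D)$. So, by \eqref{eq:M}, condition (ii) means that $\|\{d_k\}_{k>m}\|_t\to0$ as $m\to+\infty$.

Assume (i). If $t<+\infty$, Theorem~\ref{th:quant} already gives (ii), so it is enough to show that $d_k\to0$. The $f_k$ are bounded in $A^{p_1}_{\alpha_1}(D)$. Hence $\{Tf_k\}$ is relatively compact in $L^{p_2}(\nu_{\alpha_2})$, and the functions $|Tf_k|^{p_2}$ are uniformly integrable. As $\nu_{\alpha_2}(B_k)\to0$, \eqref{eq:diag} and Lemma~\ref{lm:geo} give
\[
d_k^{p_2}\preceq\int_{B_k}|Tf_k|^{p_2}\,d\nu_{\alpha_2}\longrightarrow0\;.
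\]

Assume (ii), and let $\mu_m$ be the restriction of $\mu$ to $L_m=B_1\cup\dots\cup B_m\Subset D$. By \eqref{eq:up} we have $\sup_D|T^\beta_{\mu_m}f|\le C_m\sup_{L_m}|f|$, and by Lemma~\ref{lm:geo} the unit ball of $A^{p_1}_{\alpha_1}(D)$ is a normal family. Thus $T^\beta_{\mu_m}$ is compact. Theorem~\ref{th:quant}, applied to $\mu-\mu_m$, gives $\|T-T^\beta_{\mu_m}\|\preceq\|\{d_k\}_{k>m}\|_t\to0$, and so $T$ is compact too.
\end{proof}

\end{document}
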